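\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\inte}{{\rm int}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\Lor}{\mathcal L_n}

\begin{document}

\title{Sharp Volume Inequalities for Anti-Blocking Bodies over Arbitrary Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Santal\'o inequality for anti-blocking duality over arbitrary
convex cones. If $0\le\iprod xy\le1$ for all $x\in K$ and $y\in L$, then
$\vol(K)\vol(L)$ is largest when both bodies are the intersection of the
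Euclidean ball with the Lorentz cone, and up to linear maps this is the only
extremal pair. This gives the optimal dimensional upper bound on the volume
product of $C$-anti-blocking bodies, answering a question of Artstein-Avidan,
Sadovsky and Sanyal.

Using the recently announced symmetric Mahler inequality, we extend
Saint-Raymond's inequality to all cones, with the sharp constant for order
intervals and their duals and with a loss of $3^{-n}$ in general. We also show
that two random points of an order-convex set are comparable with probability at
most $2^{1-n}$, whatever the cone, and we determine the convex bodies attaining
equality.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Throughout, $n\ge2$, and a convex body is a compact convex set with non-empty
interior. We write $B_2^n$ for the Euclidean unit ball and $\kappa_n$ for its
volume. For $K\subseteq\R^n$, the \Def{anti-blocker} of $K$ is
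\[
  AK\ :=\ \{y\in\R^n:\ 0\le\iprod xy\le1\ \text{ for all }x\in K\}.
\]
If $K\subset\R^n_+$ is closed under decreasing coordinates within $\R^n_+$, this
is Fulkerson's duality for anti-blocking bodies~\cite{Ful}. The range of the
volume product is then known:
\begin{equation}\label{eq:orthant}
  \frac1{n!}\ \le\ \vol(K)\cdot\vol(AK)\ \le\ \frac{\kappa_n^2}{4^n}.
\end{equation}
The lower bound is due to Saint-Raymond~\cite{SR}. The upper bound is the
Blaschke--Santal\'o inequality for the unconditional body generated by $K$.

Artstein-Avidan, Sadovsky and Sanyal~\cite{ASS} used anti-blocking bodies to
make progress on the conjectures of Godbersen and Mahler. Godbersen's inequality
has since been proved for all convex bodies by Kotrbat\'y and
Mouamine~\cite{KM}, and proofs of both forms of Mahler's conjecture have been
announced in~\cite{OAI1,OAI2}. The last section of~\cite{ASS} replaces the
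orthant by a more general cone and asks for an upper bound on the resulting
volume product. That question is our starting point. The arguments
behind~\eqref{eq:orthant} use coordinate reflections or an induction over
coordinate faces, and a general cone offers neither.

By a \Def{cone} we mean a closed, pointed, full-dimensional convex cone
$C\subset\R^n$. Its dual is
$C^\vee=\{y:\iprod xy\ge0\text{ for all }x\in C\}$. We write $x\preceq y$ if
$y-x\in C$, and $[x,y]=(x+C)\cap(y-C)$ for the \Def{order interval}. A convex
body $K\subset C$ is a \Def{$C$-corner} if $[0,x]\subseteq K$ for all $x\in K$.
The map $K\mapsto AK$ is a duality between $C$-corners and $C^\vee$-corners; see
Section~\ref{sec:corners}.

\subsection{A Santal\'o inequality}
Let $\Lor=\{x\in\R^n: x_n\ge|x|/\sqrt2\}$ be the Lorentz cone. We call
\[
  S_n\ :=\ \Lor\cap B_2^n
\]
the \Def{Lorentz sector}. For $T\in GL_n(\R)$, let $T^{-*}$ denote the inverse
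of the transpose. Our main result identifies the largest volume product over all
cones and all corners at once.

\begin{thm}\label{thm:santalo}
Let $K,L\subset\R^n$ be convex bodies with $0\le\iprod xy\le1$ for all $x\in K$
and $y\in L$. Then
\begin{equation}\label{eq:santalo}
  \vol(K)\cdot\vol(L)\ \le\ \vol(S_n)^2 .
\end{equation}
Equality holds if and only if $K=TS_n$ and $L=T^{-*}S_n$ for some
$T\in GL_n(\R)$.
\end{thm}

Explicitly,
\[
  \vol(S_n)\ =\ \kappa_{n-1}\int_0^1\min(t^2,1-t^2)^{\frac{n-1}2}\,dt .
\]
Hence $(n!\,\vol(S_n)^2)^{1/n}\to\pi$. The corresponding limit is $\pi/2$ for
the upper bound in~\eqref{eq:orthant}, and $2\pi$ for the classical
Blaschke--Santal\'o bound $\kappa_n^2$. In particular, the upper bound
in~\eqref{eq:orthant} fails for general cones by an exponential factor.

The conventions of~\cite{ASS} differ from ours unless $C=C^\vee$. There $C$ is
polyhedral with $C\subseteq C^\vee$, a convex body $K\subset C$ is called
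\Def{$C$-anti-blocking} if $K=C\cap(K-C^\vee)$, and its dual is
$A_CK=K^\circ\cap C$, where $K^\circ$ is the polar of $K$.
Theorem~\ref{thm:santalo} covers this setting as well.

\begin{cor}\label{cor:ASS}
Let $C\subseteq C^\vee$ be a polyhedral cone and let $K$ be $C$-anti-blocking.
Then
\[
  \vol(K)\cdot\vol(A_CK)\ \le\ \vol(S_n)^2,
\]
and no smaller constant is valid for all $C$ and $K$.
\end{cor}

The closest earlier result known to us is the spherical Blaschke--Santal\'o
inequality of Gao, Hug and Schneider~\cite{GHS}. It states that, among cones of
a given solid angle, circular cones have the largest dual solid angle. It thus
concerns the special pairs $(C\cap B_2^n,\,C^\vee\cap B_2^n)$. Our proof adapts
the Steiner symmetrization argument of Meyer and Pajor~\cite{MP}, whose
one-dimensional step goes back to Ball~\cite{Ball}. The new point is that this
argument preserves a two-sided constraint on $\iprod xy$. After $n-1$
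symmetrizations, the classical inequality can then be applied to every pair of
slices.

\subsection{Saint-Raymond's inequality}
For the lower bound we expect the orthant to remain extremal.

\begin{conj}\label{conj:SR}
Every $C$-corner $K\subset\R^n$ satisfies $\vol(K)\cdot\vol(AK)\ge1/n!$.
\end{conj}

We do not prove this conjecture in full. The following partial result relies on
the symmetric Mahler inequality of~\cite{OAI1}, which is stated
as~\eqref{eq:mahler} below and is used nowhere else in the paper.

\begin{thm}\label{thm:lower}
Let $C\subset\R^n$ be a cone and let $K$ be a $C$-corner. Then
\[
  \vol(K)\cdot\vol(AK)\ \ge\ \frac{3^{-n}}{n!}.
\]
If $K$ or $AK$ is an order interval, then $\vol(K)\cdot\vol(AK)\ge1/n!$, with
equality if and only if $C$ is simplicial.
\end{thm}

\subsection{Comparable pairs}
A set $M\subset\R^n$ is \Def{order-convex} if $[x,y]\subseteq M$ for all
$x,y\in M$. Every $C$-corner is order-convex. For the orthant, volume
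inequalities for such sets, such as the reverse Kleitman inequality of
Bollob\'as, Leader and Radcliffe~\cite{BLR}, make use of the product structure
of the order. Our last inequality holds without any such structure.

\begin{thm}\label{thm:comp}
Let $C\subset\R^n$ be a cone and let $M\subset\R^n$ be compact and order-convex.
Then
\[
  \vol_{2n}\bigl(\{(x,y)\in M\times M:\ x\preceq y\}\bigr)\ \le\ 2^{-n}\,\vol(M)^2 .
\]
For a convex body $M$, equality holds if and only if $C$ is simplicial and $M$
is an order interval.
\end{thm}

For $C=\R^n_+$ the inequality follows from the fact that the map
$(x,y)\mapsto(\min(x,y),\max(x,y))$ is $2^n$-to-one and preserves volume
locally. For a general cone, minima and maxima do not exist, and we use the
Brunn--Minkowski inequality on fibers in their place.

\section{Corners and their anti-blockers}\label{sec:corners}

We record two immediate consequences of the definition. For $T\in GL_n(\R)$ we
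have
\begin{equation}\label{eq:linear}
  A(TK)\ =\ T^{-*}AK .
\end{equation}
Moreover, $AK$ is closed and convex, and it is bounded as soon as $K$ spans
$\R^n$.

\begin{prop}\label{prop:dual}
Let $K$ be a $C$-corner. Then $AK=K^\circ\cap C^\vee=(K-C)^\circ$. This set is a
$C^\vee$-corner, and $A(AK)=K$.
\end{prop}

\begin{proof}
Let $k$ be an interior point of $K$. Then $[0,k]\subseteq K$ contains all points
of $C$ that are close enough to the origin. Hence a vector is non-negative on
$K$ exactly when it belongs to $C^\vee$, which gives the formula for $AK$.

Since $K$ is bounded, $AK$ contains all short vectors of $C^\vee$, so it is a
convex body. Suppose $y'\in AK$ and $y,\,y'-y\in C^\vee$. Then
$0\le\iprod xy\le\iprod x{y'}\le 1$ for $x\in K$, so $y\in AK$. Thus $AK$ is a
$C^\vee$-corner.

Finally, $K-C$ is closed, convex and contains the origin. The bipolar theorem
gives $A(AK)=(AK)^\circ\cap C=(K-C)\cap C=K$.
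\end{proof}

For example, if $c\in\inte\,C$, then the anti-blocker of $[0,c]$ is the pyramid
$\{y\in C^\vee:\iprod cy\le1\}$. The Lorentz cone is self-dual, and every
non-zero $y\in AS_n$ has $y/|y|\in S_n$ and therefore $|y|\le1$. It follows that
\begin{equation}\label{eq:selfdual}
  AS_n\ =\ S_n .
\end{equation}

\begin{lem}\label{lem:aut}
A linear map $Q$ with $QS_n=S_n$ is orthogonal and fixes $e_n$.
\end{lem}

\begin{proof}
The extreme points of $S_n$ other than the origin form the spherical cap
\[
  \Sigma\ :=\ \{x:\ |x|=1,\ x_n\ge1/\sqrt2\}.
\]
Hence $Q\Sigma=\Sigma$. The quadratic form $|Qx|^2-|x|^2$ then vanishes on all
of $\Lor$, so it is zero. Also, $Q$ fixes the centroid of $S_n$, which is a
positive multiple of $e_n$.
\end{proof}

\section{The Santal\'o inequality}\label{sec:santalo}

The proof of Theorem~\ref{thm:santalo} has three parts. We first show that
suitable Steiner symmetrizations do not decrease the volume product. We then
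treat pairs with an axis of symmetry. Finally, we undo the symmetrizations in
the case of equality.

\subsection{Steiner symmetrization}
Fix a unit vector $u$. In this subsection we write points as $(x',s)$, where
$x'\in u^\perp$ and $s$ is the coordinate along $u$. The slices of a set $L$ are
$L(t)=\{y'\in u^\perp:(y',t)\in L\}$. The Steiner symmetral of a convex body $K$
is
\[
  \mathrm{St}_uK\ =\ \bigl\{\bigl(x',\tfrac{s_1-s_2}2\bigr):\ (x',s_1),(x',s_2)\in K\bigr\}.
\]
It is a convex body of the same volume as $K$. We say that $u^\perp$
\Def{halves} $L$ if it cuts $L$ into two parts of equal volume.

\begin{lem}\label{lem:steiner}
Let $K$ and $L\subseteq AK$ be convex bodies, suppose that $u^\perp$ halves $L$,
and put $L'=A(\mathrm{St}_uK)$. Then $\vol(L')\ge\vol(L)$.

If equality holds, then $L$ and $L'$ project onto the same interval
$[-t_0,t_0]$ of the $u$-axis, and for each $0<t<t_0$ there is $v(t)\in u^\perp$
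with
\begin{equation}\label{eq:translates}
  L(t)=L'(t)+v(t)\quad\text{and}\quad L(-t)=L'(t)-v(t).
\end{equation}
\end{lem}

\begin{proof}
Let $[-r_0,t_0]$ be the projection of $L$ to the $u$-axis. For $0<t<t_0$ and
$0<r<r_0$ set
\[
  \lambda=\frac r{r+t},\qquad \tau=\frac{2rt}{r+t}=2\lambda t=2(1-\lambda)r .
\]
Let $y_1\in L(t)$, $y_2\in L(-r)$ and $(x',s_1),(x',s_2)\in K$. Then
\[
  \iprod{x'}{\lambda y_1+(1-\lambda)y_2}+\tau\,\frac{s_1-s_2}2
  \ =\ \lambda\bigl(\iprod{x'}{y_1}+s_1t\bigr)+(1-\lambda)\bigl(\iprod{x'}{y_2}-s_2r\bigr).
\]
The right-hand side is a convex combination of two numbers in $[0,1]$, so both
constraints defining $L'$ are met. Therefore
\begin{equation}\label{eq:incl}
  \lambda L(t)+(1-\lambda)L(-r)\ \subseteq\ L'(\tau).
\end{equation}
Write $F(t)$, $G(r)$ and $H(\tau)$ for the $(n-1)$-dimensional volumes of
$L(t)$, $L(-r)$ and $L'(\tau)$. By the Brunn--Minkowski inequality,
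$H(\tau)\ge F(t)^\lambda G(r)^{1-\lambda}$.

The functions $F$ and $G$ are positive and continuous on $(0,t_0)$ and
$(0,r_0)$, and both have integral $m:=\vol(L)/2$. For $0<p<m$ define $t(p)$ and
$r(p)$ by
\[
  \int_0^{t(p)}F\ =\ \int_0^{r(p)}G\ =\ p .
\]
With a dot denoting $d/dp$, we have $\dot t=1/F(t)$ and $\dot r=1/G(r)$. The
weighted arithmetic--geometric mean inequality gives
\[
  \dot\tau\ =\ 2\bigl(\lambda^2\dot t+(1-\lambda)^2\dot r\bigr)
  \ \ge\ 2\,(\lambda\dot t)^\lambda\bigl((1-\lambda)\dot r\bigr)^{1-\lambda}
  \ =\ \frac{2\lambda^\lambda(1-\lambda)^{1-\lambda}}{F(t)^\lambda G(r)^{1-\lambda}} .
\]
Consequently,
\begin{equation}\label{eq:pointwise}
  H(\tau)\,\dot\tau\ \ge\ 2\lambda^\lambda(1-\lambda)^{1-\lambda}\ \ge\ 1,
\end{equation}
and the last inequality is strict unless $\lambda=1/2$. Integrating over $p$
yields $\int_0^\infty H\ge m$. Since $L'$ is symmetric with respect to
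$u^\perp$, we get $\vol(L')\ge2m=\vol(L)$.

Assume now that equality holds. Then~\eqref{eq:pointwise} is an equality almost
everywhere, so by continuity $r(p)=t(p)=\tau(p)$ for all $p$. Hence $r_0=t_0$,
we have $F=G=H$ on $(0,t_0)$, and $H$ vanishes beyond $t_0$.
By~\eqref{eq:incl}, the body $\frac12(L(t)+L(-t))$ lies in $L'(t)$, and $L(t)$,
$L(-t)$, $L'(t)$ have the same volume. The equality case of the
Brunn--Minkowski inequality now gives~\eqref{eq:translates}.
\end{proof}

\subsection{Pairs with an axis of symmetry}
In this subsection we write points as $(x',t)\in\R^{n-1}\times\R$ and take
slices in the last coordinate. For $0\le t\le1$ put
\[
  \rho(t)=\min\bigl(t,\sqrt{1-t^2}\bigr),\qquad \gamma(t)=\kappa_{n-1}\rho(t)^{n-1}.
\]
The slice $S_n(t)$ is a ball of radius $\rho(t)$, so $\vol(S_n)=\int_0^1\gamma$.

We use the Blaschke--Santal\'o inequality in the following form~\cite{SR,MP}.
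An origin-symmetric convex body $E\subset\R^{d}$ satisfies
$\vol(E)\vol(E^\circ)\le\kappa_d^2$, with equality exactly when $E$ is an
ellipsoid.

\begin{lem}\label{lem:axis}
Theorem~\ref{thm:santalo} holds if $K$ and $L$ are invariant under
$(x',t)\mapsto(-x',t)$.
\end{lem}

\begin{proof}
Let $(t_1,t_2)$ and $(s_1,s_2)$ be the interiors of the projections of $K$ and
$L$ to the last coordinate. For $t$ and $s$ in these intervals we have
$(0,t)\in K$ and $(0,s)\in L$, and so $0\le ts\le1$. After replacing $(K,L)$ by
$(-K,-L)$ if necessary, we may assume that $t_1,s_1\ge0$.

For $x'\in K(t)$ and $y'\in L(s)$, both numbers $ts\pm\iprod{x'}{y'}$ lie in
$[0,1]$. That is,
\begin{equation}\label{eq:slices}
  |\iprod{x'}{y'}|\ \le\ \min(ts,1-ts)\ =\ \rho(\sqrt{ts})^2 .
\end{equation}
Let $\alpha(t)$ and $\beta(s)$ be the volumes of $K(t)$ and $L(s)$. Both slices
are origin-symmetric convex bodies in $\R^{n-1}$, and
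$L(s)\subseteq\rho(\sqrt{ts})^2K(t)^\circ$. The Blaschke--Santal\'o inequality
gives
\begin{equation}\label{eq:BS}
  \alpha(t)\beta(s)\ \le\ \gamma(\sqrt{ts})^2 .
\end{equation}
For $0<p<1$ define $t(p)$ and $s(p)$ by
\[
  \int_{t_1}^{t(p)}\alpha=p\,\vol(K),\qquad\int_{s_1}^{s(p)}\beta=p\,\vol(L),
\]
and let $w=\sqrt{ts}$. Then
$\dot w=(\dot ts+t\dot s)/(2\sqrt{ts})\ge\sqrt{\dot t\dot s}$, whence
\[
  \gamma(w)\,\dot w\ \ge\ \sqrt{\alpha(t)\dot t\cdot\beta(s)\dot s}\ =\ \sqrt{\vol(K)\vol(L)}.
\]
Integrating over $p$ proves~\eqref{eq:santalo}.

Suppose that equality holds. By continuity, each inequality in the last two
computations is an equality for every $p$, and $w$ maps onto $(0,1)$. In
particular $\dot ts=t\dot s$, so $s/t$ is constant. We rescale the last
coordinate of $K$, and that of $L$ by the reciprocal factor, so that $s=t=w$.
Equality in~\eqref{eq:BS} then means that
\[
  K(t)=\rho(t)E_t\quad\text{and}\quad L(t)=\rho(t)E_t^\circ\qquad(0<t<1)
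\]
for some centered ellipsoids $E_t$. Returning to~\eqref{eq:slices}, we find
\[
  E_t\ \subseteq\ \theta(t,s)\,E_s,\qquad\text{where }\
  \theta(t,s)=\frac{\rho(\sqrt{ts})^2}{\rho(t)\rho(s)} .
\]
For $t,s\le1/\sqrt2$ we have $\theta=1$, so $E_t=E_s$. For
$t,s\in[1/\sqrt2,1)$ we have
\[
  \theta(t,s)^2\ =\ \frac{(1-ts)^2}{(1-t^2)(1-s^2)}\ =\ 1+\frac{(t-s)^2}{(1-t^2)(1-s^2)} .
\]
Since $\theta$ is symmetric, the logarithm of the support function of $E_t$ in
any fixed direction has derivative zero in $t$ on this interval. Thus $E_t$ does
not depend on $t$. A linear change of the first $n-1$ coordinates makes it the
unit ball, and then $K=L=S_n$.

Conversely, the pairs $(TS_n,T^{-*}S_n)$ satisfy the hypothesis and attain
equality, by \eqref{eq:linear} and~\eqref{eq:selfdual}.
\end{proof}

\subsection{Undoing a symmetrization}
The next lemma shows that an extremal pair which symmetrizes to the Lorentz
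sector differs from it only by a shear.

\begin{lem}\label{lem:rigid}
Let $K$ and $L\subseteq AK$ be convex bodies such that $e_1^\perp$ halves $L$,
$\mathrm{St}_{e_1}K=S_n$ and $\vol(L)=\vol(S_n)$. Then $K=TS_n$ and
$L=T^{-*}S_n$ for some $T\in GL_n(\R)$.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem:steiner} with $u=e_1$.
By~\eqref{eq:selfdual} we have $L'=S_n$, so equality holds in that lemma and
$t_0=1/\sqrt2$. Let $\mu(x')$ be the midpoint of the chord of $K$ above $x'$.

Take $x=(x',s)$ and $y=(y',t)$ in $S_n$ with $0<t<t_0$. Then
\[
  (x',\,\mu(x')\pm s)\in K\quad\text{and}\quad(y'\pm v(t),\,\pm t)\in L .
\]
With matching signs, the inner products of these points are
$\iprod xy\pm\bigl(t\mu(x')+\iprod{x'}{v(t)}\bigr)$. Both are at most $1$. With
$z(t):=v(t)/t$ we obtain
\[
  t\,\bigl|\mu(x')+\iprod{x'}{z(t)}\bigr|\ \le\ 1-\iprod xy .
\]
Now let $x$ and $y$ lie on the cap $\Sigma$, with $0<s,t<t_0$. The right-hand
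side is then $\frac12|x-y|^2$. The choice $y=x$ shows that
$\mu(x')=-\iprod{x'}{z(s)}$, and therefore
\begin{equation}\label{eq:quad}
  t\,\bigl|\iprod{x'}{z(t)-z(s)}\bigr|\ \le\ \tfrac12|x-y|^2 .
\end{equation}

Fix $s\in(0,t_0)$ and a point $x'$ with $|x'|^2=1-s^2$ and
$\iprod{x'}{e_n}>1/\sqrt2$. For $t$ close to $s$, the point
$y=\bigl(\sqrt{1-t^2}\;x'/|x'|,\,t\bigr)$ lies on $\Sigma$ and satisfies
$|x-y|=O(|t-s|)$. By~\eqref{eq:quad},
\[
  \iprod{x'}{z(t)-z(s)}\ =\ O\bigl((t-s)^2\bigr)\qquad\text{as }t\to s .
\]
The admissible points $x'$ span $e_1^\perp$. Hence $z$ has derivative zero at
every $s\in(0,t_0)$, and so it is constant.

By~\eqref{eq:translates}, $L=US_n$ for the shear $U(y',t)=(y'+tz,t)$. Finally,
$K\subseteq AL=U^{-*}S_n$, and these two convex bodies have the same volume, so
they coincide.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:santalo}]
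Put $K_0=K$ and $L_0=L$. For $j=1,\dots,n-1$, choose a unit vector $u_j$
orthogonal to $u_1,\dots,u_{j-1}$ such that $u_j^\perp$ halves $L_{j-1}$, and
set
\[
  K_j=\mathrm{St}_{u_j}K_{j-1},\qquad L_j=AK_j .
\]
Such a vector exists. Indeed, the candidates form a sphere of dimension
$n-j\ge1$, and on this sphere the function
\[
  u\ \longmapsto\ \vol\bigl(\{y\in L_{j-1}:\iprod uy\ge0\}\bigr)-\tfrac12\vol(L_{j-1})
\]
is continuous and odd. By Lemma~\ref{lem:steiner}, each $L_j$ is a convex body,
and the products $\vol(K_j)\vol(L_j)$ are non-decreasing in $j$.

Symmetrizing along $u_j$ preserves symmetry with respect to $u_i^\perp$ for
$i<j$. So $K_{n-1}$, and with it $L_{n-1}$, is symmetric with respect to all of
$u_1^\perp,\dots,u_{n-1}^\perp$. After an orthogonal change of coordinates,
Lemma~\ref{lem:axis} applies to this pair and gives~\eqref{eq:santalo}.

Suppose that $(K,L)$ attains equality. Then so does every pair $(K_j,L_j)$. We
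show by descending induction on $j$ that each of them has the form
$(TS_n,T^{-*}S_n)$. For $j=n-1$ this is part of Lemma~\ref{lem:axis}.

Assume it for some $j\ge1$, and let $R$ be the reflection in $u_j^\perp$. The
map $T^{-1}RT$ preserves $S_n$. By Lemma~\ref{lem:aut}, it is an orthogonal
reflection whose mirror contains $e_n$. Composing $T$ with an orthogonal map
that fixes $e_n$, we may assume that this mirror is $e_1^\perp$. Then $Te_1$ is
parallel to $u_j$, and $T(e_1^\perp)=u_j^\perp$. It follows that
\[
  \mathrm{St}_{e_1}(T^{-1}K_{j-1})\ =\ T^{-1}K_j\ =\ S_n ,
\]
that $e_1^\perp$ halves $T^*L_{j-1}$, and that
$\vol(T^*L_{j-1})=\vol(T^*L_j)=\vol(S_n)$. Lemma~\ref{lem:rigid}, applied to the
pair $(T^{-1}K_{j-1},T^*L_{j-1})$, completes the induction.
\end{proof}

\begin{rem}\label{rem:meas}\rm
Inequality~\eqref{eq:santalo} holds for arbitrary measurable sets of positive
measure. Each of the two sets spans $\R^n$, so the other one is bounded, and we
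may pass to closed convex hulls.
\end{rem}

\subsection{Consequences}
We begin with the setting of~\cite{ASS}.

\begin{proof}[Proof of Corollary~\ref{cor:ASS}]
Both $K$ and $A_CK$ lie in $C\subseteq C^\vee$. Hence $0\le\iprod xy\le1$ for
$x\in K$ and $y\in A_CK$, and Theorem~\ref{thm:santalo} applies.

For sharpness, let $C\subseteq\Lor$ be polyhedral, so that $C\subseteq C^\vee$,
and let $K=C\cap B_2^n$. If $x\in C$, $y\in K$ and $y-x\in C^\vee$, then
$|x|^2\le\iprod xy\le|x|$. Thus $K$ is $C$-anti-blocking. Testing a non-zero
$y\in A_CK$ against $y/|y|\in K$ shows that $A_CK=K$. As $C$ increases to
$\Lor$, the volume product tends to $\vol(S_n)^2$.
\end{proof}

For the next two results we use the multiplicative form of the
Pr\'ekopa--Leindler inequality; see~\cite{FM}. Let $f,g,h\ge0$ be measurable
functions on $(0,\infty)^d$, and let $\sqrt{ab}$ denote the coordinatewise
geometric mean. Then
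\begin{equation}\label{eq:PL}
  f(a)g(b)\le h(\sqrt{ab})^2\ \text{ for all }a,b
  \qquad\Longrightarrow\qquad\int f\cdot\int g\ \le\ \Bigl(\int h\Bigr)^2 .
\end{equation}
Passing through level sets, as in~\cite{AKM,FM}, gives a functional version of
Theorem~\ref{thm:santalo}. It requires no centering assumption.

\begin{cor}\label{cor:functional}
Let $\phi:[0,\infty)\to[0,\infty)$ be non-increasing. Let $f,g\ge0$ be
measurable functions on $\R^n$ such that $f(x)g(y)=0$ if $\iprod xy<0$, and
$f(x)g(y)\le\phi(\iprod xy)^2$ otherwise. Then
\[
  \int_{\R^n}f\cdot\int_{\R^n}g\ \le\ \Bigl(\int_{\Lor}\phi(|x|^2)\,dx\Bigr)^2 .
\]
Equality holds for $f=g=\phi(|\cdot|^2)\mathbf 1_{\Lor}$ whenever this pair
satisfies the hypothesis, for example when $\phi(r)=e^{-r/2}$.
\end{cor}

\begin{proof}
We may assume that the right-hand side is finite. For $c>0$ let
$R(c)=\sup\{r:\phi(r)>c\}$, with $\sup\emptyset=0$. If $f(x)>a$ and $g(y)>b$,
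then $0\le\iprod xy\le R(\sqrt{ab})$. By Remark~\ref{rem:meas} and scaling,
\[
  \vol(\{f>a\})\cdot\vol(\{g>b\})\ \le\ \bigl(R(\sqrt{ab})^{n/2}\,\vol(S_n)\bigr)^2 .
\]
Here $R(c)^{n/2}\vol(S_n)$ is the volume of $\{x\in\Lor:\phi(|x|^2)>c\}$. The
claim follows from~\eqref{eq:PL} with $d=1$.
\end{proof}

For a fixed simplicial cone, the best constant can be found by the standard
geometric mean argument.

\begin{prop}
Let $C\subseteq C^\vee$ be simplicial and let $K$ be $C$-anti-blocking. Then
\[
  \vol(K)\cdot\vol(A_CK)\ \le\ \vol(C\cap B_2^n)^2,
\]
with equality for $K=C\cap B_2^n$.
\end{prop}

\begin{proof}
Write $C=T\R^n_+$. Since $C\subseteq C^\vee$, the symmetric matrix $G=T^*T$ has
non-negative entries. For $Ta\in K$ and $Tb\in A_CK$,
\[
  |T\sqrt{ab}\,|^2\ =\ \sum_{i,j}G_{ij}\sqrt{a_ib_j\cdot a_jb_i}
  \ \le\ \sum_{i,j}G_{ij}\,\frac{a_ib_j+a_jb_i}2\ =\ \iprod{Ta}{Tb}\ \le\ 1 .
\]
Now apply~\eqref{eq:PL} to the indicator functions of $T^{-1}K$, $T^{-1}A_CK$
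and $T^{-1}(C\cap B_2^n)$. The equality statement follows as in the proof of
Corollary~\ref{cor:ASS}.
\end{proof}

\section{Near Saint-Raymond's inequality}\label{sec:lower}

We need three known inequalities. The first is the symmetric Mahler inequality,
announced in the preprint~\cite{OAI1}: every origin-symmetric convex body
$D\subset\R^n$ satisfies
\begin{equation}\label{eq:mahler}
  \vol(D)\cdot\vol(D^\circ)\ \ge\ \frac{4^n}{n!}.
\end{equation}
The other two are due to Rogers and Shephard~\cite{RS57,RS58}. For convex bodies
$K$ and $L$ with $0\in L$,
\begin{equation}\label{eq:RS}
  \vol(K-K)\le\binom{2n}n\vol(K)\qquad\text{and}\qquad
  \vol\bigl(\conv(L\cup-L)\bigr)\le2^n\,\vol(L).
\end{equation}
Equality holds in the second inequality exactly when $L$ is a simplex with a
vertex at the origin. Lian and Xue~\cite{LX} recently
combined~\eqref{eq:mahler} with a Rogers--Shephard estimate in a similar way, to
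bound the volume of the polar of a difference body.

The following lemma replaces the decomposition of a vector into its positive and
negative parts.

\begin{lem}\label{lem:D}
Let $K$ be a $C$-corner and let $D=(K-C)\cap(C-K)$. Then
$D\subseteq\frac32(K-K)$. If $K=[0,c]$, then $D=2K-c$.
\end{lem}

\begin{proof}
Let $z\in D$. There are $x,y\in K$ with $z\preceq x$ and $-z\preceq y$. Put
\[
  a=\tfrac12(x+y+z),\qquad b=\tfrac12(x+y-z),
\]
so that $z=a-b$. Then $0\preceq a\preceq x+\frac12y$ and
$0\preceq b\preceq\frac12x+y$. Both upper bounds belong to the $C$-corner
$\frac32K$, and hence so do $a$ and $b$.

If $K=[0,c]$, then $K-C=c-C$, and $D=[-c,c]=2K-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=AK$. By Proposition~\ref{prop:dual} we have $L^\circ=K-C$, so the set $D$
of Lemma~\ref{lem:D} is the polar of $\conv(L\cup-L)$. From~\eqref{eq:mahler}
and the second inequality in~\eqref{eq:RS} we get
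\begin{equation}\label{eq:onesided}
  \vol(D)\cdot\vol(L)\ \ge\ \frac{2^n}{n!}.
\end{equation}
Lemma~\ref{lem:D} and the first inequality in~\eqref{eq:RS} give
$\vol(D)\le6^n\vol(K)$. This proves the general bound.

If $K$ is an order interval, then $\vol(D)=2^n\vol(K)$, and~\eqref{eq:onesided}
is the claimed inequality. Equality forces $L$ to be a simplex with a vertex at
the origin. Then $C^\vee$ is simplicial, and so is $C$. Conversely, for a
simplicial cone the pair $(K,L)$ is linearly equivalent to the unit cube and the
standard simplex, whose volumes multiply to $1/n!$. The case where $AK$ is an
order interval follows by exchanging the two bodies, using $A(AK)=K$.
\end{proof}

\begin{rem}\rm
Kuperberg~\cite{Kup} proved~\eqref{eq:mahler} with $\pi^n$ in place of $4^n$.
Using his bound instead, the same argument gives the two inequalities of
Theorem~\ref{thm:lower} up to a factor $(\pi/4)^n$, independently
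of~\cite{OAI1}.
\end{rem}

\section{Comparable pairs in order-convex sets}\label{sec:comp}

The idea is to compare the two sides of Theorem~\ref{thm:comp} separately over
each midpoint $w=(x+y)/2$. Replacing a fiber by its difference body is the basic
step of fiber symmetrization; see for instance~\cite{BGG}.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
For $w\in\R^n$ let
\[
  D_w=\{a\in\R^n:\ w-a,\ w+a\in M\}\quad\text{and}\quad P_w=D_w\cap C .
\]
The substitution $x=w-a$, $y=w+a$ gives
\[
  \vol(M)^2=2^n\!\int\vol(D_w)\,dw,\qquad
  \vol_{2n}\bigl(\{(x,y)\in M^2:x\preceq y\}\bigr)=2^n\!\int\vol(P_w)\,dw .
\]
For $a,b\in P_w$ we have
\[
  w-b\ \preceq\ w+a-b\ \preceq\ w+a\qquad\text{and}\qquad
  w-a\ \preceq\ w-a+b\ \preceq\ w+b .
\]
Since $M$ is order-convex, $a-b\in D_w$. Thus $P_w-P_w\subseteq D_w$, and the
Brunn--Minkowski inequality yields
\begin{equation}\label{eq:fiber}
  \vol(D_w)\ \ge\ \vol(P_w-P_w)\ \ge\ 2^n\,\vol(P_w).
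\end{equation}
Integration proves the inequality. For an order interval in a simplicial cone,
equality holds coordinate by coordinate.

Now let $M$ be a convex body that attains equality. For $w\in\inte\,M$, the sets
$D_w$ and $P_w$ are convex bodies whose volumes depend continuously on $w$.
So~\eqref{eq:fiber} is an equality for every such $w$. Hence $D_w=P_w-P_w$, and
$P_w$ has a center of symmetry, say $g_w/2$.

The set $P_w$ is a $C$-corner, because $M$ is order-convex. It contains the
origin, and therefore $g_w$. Each $a\in P_w$ satisfies
$g_w-a\in P_w\subset C$. It follows that
\begin{equation}\label{eq:intervals}
  P_w=[0,g_w]\quad\text{and}\quad D_w=[-g_w,g_w],\qquad\text{with }g_w\in\inte\,C .
\end{equation}

We first show that $M$ is an order interval. By~\eqref{eq:intervals}, any two
interior points of $M$ with midpoint $w$ lie between the points $w-g_w$ and
$w+g_w$ of $M$. By compactness, any two points of $M$ have a common upper bound
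and a common lower bound in $M$. A maximizer on $M$ of a functional from
$\inte\,C^\vee$ is then the greatest element of $M$, and a minimizer is the least
element. After a translation, $M=[0,c]$.

It remains to show that $C$ is simplicial. For $w\in\inte\,M$, the set $P_w$
consists of the common lower bounds of $w$ and $c-w$ that lie in $C$. Let $q$ be
any common lower bound of these two points. Since $g_w\in\inte\,C$, the point
$(1-\varepsilon)g_w+\varepsilon q$ belongs to $P_w$ for small $\varepsilon>0$.
This forces $q\preceq g_w$, so $g_w$ is the infimum of $w$ and $c-w$.

Every pair of points in $\R^n$ can be brought into the form $(w,c-w)$ with
$w\in\inte\,M$ by a translation and a positive dilation. Therefore
$(\R^n,\preceq)$ is a vector lattice. By Yudin's theorem (see~\cite{AT}), a cone
in $\R^n$ that induces a lattice order is simplicial.
\end{proof}

\end{document}
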